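\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}

\title{Cochain algebras and maps of rational spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For simply connected spaces $X$ and $Y$ of finite type we ask whether a
homomorphism $H^*(Y;\Q)\to H^*(X;\Q)$ which lifts to the associative
cochain algebras must come from a map $X\to Y_\Q$. We prove that it must
if $Y$ is $r$-connected and $\dim X\le 4r+1$, and construct a
counterexample of dimension $4r+2$ for every $r\ge 1$. Thus the theorem of
Campos, Petersen, Robert-Nicoud and Wierstra on commutative and
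associative quasi-isomorphisms does not extend from equivalences to
retracts. We also find closed manifolds related by a degree one morphism
of cochain algebras but by no map of nonzero degree, and a map whose
rational Lusternik--Schnirelmann category exceeds its associative version.
\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be simply connected spaces with rational homology of
finite type. Coefficients are rational unless stated otherwise. Fix a
homomorphism of graded algebras
$$
\varphi: H^*(Y)\to H^*(X).
$$
We call $\varphi$ \textit{realizable} if it is induced by a map from $X$
to the rationalization $Y_\Q$. We call it \textit{associatively
realizable} if it is induced by a morphism of singular cochain algebras
$C^*(Y)\to C^*(X)$ in $\mathrm{Ho(DGA)}$, the category of unital
associative DG algebras with quasi-isomorphisms inverted.

The second condition says that $\varphi$ extends to a morphism of the
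$A_\infty$-structures on cohomology. It is the coherent form of the
requirement that $\varphi$ respect all Massey products. By a theorem of
Kadeishvili \cite{K}, the first condition says that $\varphi$ extends to a
$C_\infty$-morphism, i.e.\ to an $A_\infty$-morphism whose components
vanish on shuffle products. The problem is to decide whether this extra
requirement imposes any restriction on $\varphi$.

\begin{theorem}\label{main}
Let $r\ge 1$.
\begin{enumerate}
\item[(a)] Suppose that $H^i(Y)=0$ for $0<i\le r$ and $H^i(X)=0$ for
$i>4r+1$. Then every associatively realizable homomorphism
$H^*(Y)\to H^*(X)$ is realizable.
\item[(b)] There is an $r$-connected finite complex $X$ of dimension
$4r+2$ containing a wedge $Y$ of $(r+1)$-spheres with the following
properties. The restriction $C^*(X)\to C^*(Y)$ induces an isomorphism on
$H^{r+1}$ and has a right inverse in $\mathrm{Ho(DGA)}$, but no map
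$X\to Y_\Q$ induces an isomorphism on $H^{r+1}$.
\end{enumerate}
In particular, in (b) the algebra $C^*(Y)$ is a homotopy retract of
$C^*(X)$, while $Y_\Q$ is not a homotopy retract of $X_\Q$.
\end{theorem}

\begin{remark}
The corresponding problem for equivalences was a folklore question. After
work of Saleh \cite{Sa} on formality, it was solved by Campos, Petersen,
Robert-Nicoud and Wierstra \cite{CPRW}: in characteristic zero, commutative
DG algebras which are quasi-isomorphic as associative algebras are
quasi-isomorphic as commutative ones. Extending a result of Amrani
\cite{Am}, the same authors proved in \cite{CPRW2} that the forgetful
functor between the homotopy categories is faithful. So associative
cochains decide whether two rational spaces are equivalent and whether two
maps are homotopic. Theorem \ref{main} treats the remaining question, the
existence of a map. We have not seen this question stated in print.
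\end{remark}

\begin{remark}
The forgetful functor is known not to be full, see \cite{Am} and Section
1.4 of \cite{CPRW2}. This does not settle our problem. For instance, a
polynomial algebra in two variables admits associative morphisms which are
not commutative, but each of them has the same effect on cohomology as a
commutative one.
\end{remark}

\bigskip
\noindent
In Section 2 we translate both conditions into the language of Lie models
and prove part (a). Part (b) is proved in Section 3. It rests on a system
of five Lie equations which can be solved in a free associative algebra
but not in a free Lie algebra. Section 4 contains two applications.
Theorem \ref{degree} gives closed simply connected manifolds $M$, $N$ with
a degree one morphism $C^*(N)\to C^*(M)$, such that all maps $M\to N$ have
degree zero. Theorem \ref{category} shows that the equality of the
rational and the associative Lusternik--Schnirelmann categories, which
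holds for spaces by a theorem of Hess \cite{H}, fails for maps.

\section{Lie models}

\subsection{Two kinds of morphisms}

We use \cite{FHT} as a reference for Quillen's theory. For a positively
graded vector space $V$ of finite type, $\LL(V)$ denotes the free graded
Lie algebra. Its enveloping algebra is the tensor algebra $T(V)$, and
brackets in $T(V)$ are graded commutators. The \textit{linear part} of a
morphism $\LL(V)\to\LL(W)$ or $T(V)\to T(W)$ is the induced map $V\to W$
on indecomposables.

Let $(\LL(V),d)$ and $(\LL(W),d)$ be Lie models of $X$ and $Y$. The
homology of $V$ with respect to the linear part of $d$ is
$\widetilde H_{*+1}(X)$, and similarly for $W$. Hence a morphism of DG
algebras $T(V)\to T(W)$ gives, through the transpose of its linear part, a
map $H^*(Y)\to H^*(X)$. We say that the morphism \textit{induces} this
map. The next statement is a standard form of bar-cobar duality.

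\begin{prop}\label{dictionary}
A homomorphism $\varphi$ is realizable if and only if it is induced by a
morphism of DG Lie algebras $\LL(V)\to\LL(W)$. It is associatively
realizable if and only if it is induced by a morphism of DG algebras
$T(V)\to T(W)$.
\end{prop}

\begin{proof}
The first assertion is part of Quillen's equivalence. For the second,
write $B$ and $\Omega$ for the bar and cobar constructions. For a
positively graded DG Lie algebra $L$, the Chevalley--Eilenberg coalgebra
of $L$ maps to $B(UL)$ by a natural quasi-isomorphism of DG coalgebras.
Therefore the duals
$$
A_X=(BT(V))^\vee,\qquad A_Y=(BT(W))^\vee
$$
are isomorphic to $C^*(X)$ and $C^*(Y)$ in $\mathrm{Ho(DGA)}$. The
projection $BT(V)\to\Q\oplus sV$ is a quasi-isomorphism of complexes, and
it gives the above identification of homology; see Sections 19, 22 and 24
of \cite{FHT}. This projection is natural, so a morphism
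$F:T(V)\to T(W)$ gives a morphism $(BF)^\vee:A_Y\to A_X$ with the required
effect on cohomology.

Conversely, a morphism $A_Y\to A_X$ in $\mathrm{Ho(DGA)}$ is represented
by a DG algebra map $\Omega BA_Y\to A_X$, since $\Omega BA_Y$ is a
cofibrant resolution of $A_Y$. The augmentation ideals of these algebras
are of finite type and lie in degrees $\ge2$, so this map preserves
augmentations. By adjunction we get a map of DG coalgebras
$BA_Y\to BA_X$, whose component of length one induces $\varphi$. Its dual
is the middle arrow in
$$
T(V)\longrightarrow \Omega BT(V)\longrightarrow \Omega BT(W)
\longrightarrow T(W).
$$
The last arrow is the counit. The first arrow is a section of the counit,
which exists because $T(V)$ is cofibrant and the counit is a surjective
quasi-isomorphism. Up to a shift, the linear part of the counit is the
projection considered above. Hence the composition induces $\varphi$.
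\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}

Let $L=(\LL(W),d)$. By the Poincar\'e--Birkhoff--Witt theorem,
symmetrization gives a decomposition
$$
T(W)=\bigoplus_{j\ge0}S^j(L)
$$
which is preserved by $d$ and by the adjoint action of $L$, and is
compatible with the grading by word length. Let $e:T(W)\to L$ be the
projection onto $S^1(L)$, known as the first Eulerian idempotent. Then
\begin{equation}\label{module}
ed=de,\qquad e[u,v]=[u,ev]\quad\text{for } u\in L,\ v\in T(W).
\end{equation}
This splitting is also the main tool of \cite{CPRW}. We need to know how
far $e$ is from being a Lie homomorphism.

\begin{lemma}\label{defect}
For $u,v$ in the augmentation ideal of $T(W)$, the element
$e[u,v]-[eu,ev]$ is a combination of words of length at least $4$.
\end{lemma}

\begin{proof}
Put $u'=u-eu$ and $v'=v-ev$. By (\ref{module}), $e$ kills $[eu,v']$ and
$[u',ev]$. Hence the element in question equals $e[u',v']$. Both $u'$ and
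$v'$ lie in $\bigoplus_{j\ge2}S^j(L)$, so they only involve words of
length at least $2$. Finally, $e$ preserves length.
\end{proof}

Now choose minimal Lie models for $X$ and $Y$. Under the assumptions of
(a), $V$ lies in degrees $\le 4r$ and $W$ in degrees $\ge r$. By
Proposition \ref{dictionary}, $\varphi$ is induced by a morphism of DG
algebras $F:T(V)\to T(W)$. Define a morphism of graded Lie algebras
$G:\LL(V)\to\LL(W)$ by setting $G(v)=eF(v)$ for $v\in V$.

A word of length at least $4$ in $T(W)$ has degree at least $4r$. So Lemma
\ref{defect} and induction on bracket length show that $G=eF$ on all
elements of $\LL(V)$ of degree less than $4r$. For $v\in V$ this applies
to $dv$, and we obtain
$$
G(dv)=eF(dv)=d\,eF(v)=dG(v).
$$
Thus $G$ is a morphism of DG Lie algebras. It has the same linear part as
$F$, so $\varphi$ is realizable. $\square$

\section{Lie equations and retracts}

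\subsection{A system of five equations}

Given elements $x,y$ of an ordinary Lie algebra, consider the following
equations on the unknowns $a,b,c,t$:
\begin{equation}\label{system}
\begin{gathered}
{}[x,a]=0,\qquad [y,b]=0,\qquad [y,c]=0,\qquad [x,c]+[y,t]=0,\\
3[a,b]-2[x,t]-[x,[y,[y,x]]]=0.
\end{gathered}
\end{equation}

\begin{lemma}\label{assoc}
For any elements $x,y$ of an associative algebra, the system
(\ref{system}) has the solution
\begin{equation}\label{solution}
a=x^2,\qquad b=y^2,\qquad c=y^3,\qquad t=xy^2+yxy+y^2x.
\end{equation}
\end{lemma}

\begin{proof}
The first three equations are clear. The fourth holds since
$[y,t]=y^3x-xy^3$. For the last one, note that
$$
2t+[y,[y,x]]=3(xy^2+y^2x),\qquad [x,\,xy^2+y^2x]=[x^2,y^2]. \qedhere
$$
\end{proof}

By the Shirshov--Witt theorem \cite{R}, a subalgebra of a free Lie algebra
over a field is free. It follows that any two linearly independent
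elements of a free Lie algebra freely generate a free subalgebra. Indeed,
the subalgebra which they generate is free of rank two, and a surjective
endomorphism of such an algebra is injective by residual nilpotence.

\begin{lemma}\label{lie}
If $x,y$ are linearly independent elements of a free Lie algebra over a
field of characteristic zero, then (\ref{system}) has no solution in this
Lie algebra.
\end{lemma}

\begin{proof}
By the above, commuting elements are linearly dependent. So the first
three equations give $a=\alpha x$, $b=\beta y$ and $c=\gamma y$ for some
scalars $\alpha,\beta,\gamma$. The fourth becomes $[y,t-\gamma x]=0$,
whence $t=\gamma x+\delta y$. The fifth now reads
$$
(3\alpha\beta-2\delta)[x,y]=[x,[y,[y,x]]].
$$
This is impossible, because $x$ and $y$ are free generators of a
subalgebra, and the right hand side is a nonzero element of length $4$ in
them:
\begin{equation}\label{quartic}
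[x,[y,[y,x]]]=x^2y^2-2xyxy+2yxyx-y^2x^2. \qedhere
\end{equation}
\end{proof}

\begin{remark}
The elements (\ref{solution}) are killed by $e$. Applying $e$ to the fifth
equation gives $e[x^2,y^2]=\frac13[x,[y,[y,x]]]$, so the error term of
Lemma \ref{defect} is indeed nonzero in length $4$. The other four
equations ensure that no other projection can do better than $e$.
\end{remark}

\subsection{Proof of Theorem \ref{main}(b) for even $r$}

Let $p,q$ be generators of even degree $r$. Then $(\LL(p,q),0)$ is a Lie
model of $Y=S^{r+1}\vee S^{r+1}$. Choose linearly independent homogeneous
elements $x,y\in\LL(p,q)$ with integer coefficients, and set
$$
L(x,y)=\LL(p,q,a,b,c,t,z_1,\ldots,z_5).
$$
Here $a,b,c,t$ have degrees $2|x|$, $2|y|$, $3|y|$ and $|x|+2|y|$. The
differential vanishes on the first six generators, and
$dz_1,\ldots,dz_5$ are the left hand sides of the five equations
(\ref{system}), which are homogeneous.

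This is a Lie model of a finite complex $X(x,y)$ containing $Y$. The
complex is obtained from a wedge of six odd-dimensional spheres by
attaching five cells along the combinations of Whitehead products which
correspond to the $dz_i$. By Lemma \ref{assoc} there is a morphism of DG
algebras
\begin{equation}\label{retraction}
F:UL(x,y)\to T(p,q)
\end{equation}
which fixes $p$ and $q$, is given by (\ref{solution}) on $a,b,c,t$, and
kills the $z_i$. It is a left inverse to the inclusion of $T(p,q)$.
Therefore $(BF)^\vee$ is a right inverse to the restriction
$C^*(X(x,y))\to C^*(Y)$ in $\mathrm{Ho(DGA)}$.

\begin{prop}\label{dependent}
Let $W$ be concentrated in positive even degrees. Then any morphism of DG
Lie algebras $g:L(x,y)\to(\LL(W),0)$ takes $p$ and $q$ to linearly
dependent elements.
\end{prop}

\begin{proof}
Since all degrees are even, $\LL(W)$ is an ordinary free Lie algebra.
Suppose that $g(p)$ and $g(q)$ are independent. Then $g$ is injective on
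$\LL(p,q)$, so $g(x)$ and $g(y)$ are independent too. Since $g(dz_i)=0$,
the elements $g(a),g(b),g(c),g(t)$ solve the system (\ref{system}) for the
pair $g(x),g(y)$. This contradicts Lemma \ref{lie}.
\end{proof}

Now take $X=X(p,q)$. It has two cells in each of the dimensions $r+1$,
$2r+1$, $3r+1$, $3r+2$ and three cells of dimension $4r+2$. The space
$H_{r+1}(X)$ has a basis corresponding to $p$ and $q$. By Propositions
\ref{dictionary} and \ref{dependent}, every map $X\to Y_\Q$ has rank at
most one on it. This proves (b) for even $r$. $\square$

\begin{example}\label{ten}
For $r=2$ we get a $10$-dimensional complex with eleven cells of positive
dimension. There is a morphism $H^*(S^3\vee S^3)\to C^*(X)$ in
$\mathrm{Ho(DGA)}$ which is bijective on $H^3$. Hence all Massey products
of classes in $H^3(X)$, of any length, are defined and contain zero.
Nevertheless these classes are not pulled back from $(S^3\vee S^3)_\Q$.
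\end{example}

\subsection{Proof of Theorem \ref{main}(b) for odd $r$}

When $r$ is odd we use the same equations, producing even elements $x$ and
$y$ with the help of odd parameters. Let $W$ have a basis $w_1,\ldots,w_9$
in degree $r$, and let $Y$ be the corresponding wedge of nine spheres. Put
$$
V=W\oplus W^{\otimes2}\oplus W^{\otimes3},
$$
and let $\tau:\LL(V)\to T(W)$ be the Lie morphism extending the inclusion
of $V$. Denote by $R$ the part of $\ker\tau$ in degrees $\le4r$, and set
$$
L=\LL(V\oplus sR),\qquad dV=0,\qquad d(s\rho)=\rho\quad(\rho\in R).
$$
This is a Lie model of a finite complex $X$ of dimension $4r+2$. It is
obtained from a wedge of spheres by attaching cells along integer
multiples of the elements of a homogeneous basis of $R$. Since $R$ lies in
degrees $\ge2r$, the inclusion $Y\subset X$ is an isomorphism on
$H^{r+1}$. The morphism of DG algebras $UL\to T(W)$ which equals $\tau$ on
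$V$ and zero on $sR$ is a left inverse to the inclusion of $T(W)$. As
before, it gives a right inverse to $C^*(X)\to C^*(Y)$.

Let $\Lambda=\Lambda(\varepsilon)\otimes\Lambda(\eta)$ be the exterior
algebra on generators $\varepsilon_1,\ldots,\varepsilon_9$,
$\eta_1,\ldots,\eta_9$ of degree $-r$. In the graded tensor product
$\Lambda\otimes T(W)$ consider the elements of degree zero
$$
x=\sum_k\varepsilon_kw_k,\qquad y=\sum_k\eta_kw_k.
$$

\begin{lemma}\label{centralizer}
Let $j\in\{2,3\}$ and $i\le j$. If
$u\in\Lambda^i(\varepsilon)\otimes\LL(W)$ has word length $j$ and commutes
with $x$, then $u=0$. The same holds for $\eta$ and $y$.
\end{lemma}

\begin{proof}
First let $u$ be any element of
$\Lambda^i(\varepsilon)\otimes W^{\otimes j}$ with $xu=ux$. Write
$$
u=\sum\lambda(S;m_1,\ldots,m_j)\,\varepsilon_S\,w_{m_1}\cdots w_{m_j},
$$
where $S$ runs over the $i$-element subsets of $\{1,\ldots,9\}$. Take an
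index $k$ outside $S\cup\{m_1,\ldots,m_j\}$, and compare the coefficients
of $\varepsilon_{S\cup\{k\}}w_kw_{m_1}\cdots w_{m_j}$ in $xu$ and in $ux$.
We find that $\lambda(S;m_1,\ldots,m_j)=0$ if $m_j\notin S$, and that
otherwise
$$
\lambda(S;m_1,\ldots,m_j)=
\pm\lambda\big((S\cup\{k\})\setminus\{m_j\};\,k,m_1,\ldots,m_{j-1}\big).
$$
Apply this rule $j$ times, with distinct indices $k_1,\ldots,k_j$ outside
$S\cup\{m_1,\ldots,m_j\}$. Such indices exist since $i+2j\le9$. We see
that the coefficient vanishes unless $m_1,\ldots,m_j$ are distinct
elements of $S$. In particular $u=0$ if $i<j$.

If $i=j$, the remaining coefficients are indexed by words with distinct
letters, $S$ being the set of letters. The same iteration shows that two
such words with no common letter have equal coefficients up to sign. Any
two words are both disjoint from some third word, since $3j\le9$. Hence if
one of these coefficients vanishes, all of them do. The space of possible
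$u$ is thus at most one-dimensional, and so it is spanned by $x^j$.

Finally, $x^j$ lies in $\Lambda\otimes S^j(W)$ and is therefore killed by
$1\otimes e$. If $u\in\Lambda\otimes\LL(W)$, then $u=(1\otimes e)u=0$.
\end{proof}

Suppose that some map $X\to Y_\Q$ is an isomorphism on $H^{r+1}$. It gives
a morphism of DG Lie algebras $g:L\to(\LL(W),0)$ which is invertible on
$W$. Composing with an automorphism of $\LL(W)$, we may assume that $g$ is
the identity on $W$. Note that $g(R)=0$. Since $g$ preserves degrees, it
maps $W^{\otimes j}\subset V$ to Lie elements of length $j$. Extend $g$
and $\tau$ linearly over $\Lambda$.

The formulas (\ref{solution}) define elements $a,b,c,t$ of
$\Lambda\otimes V$. Form the left hand sides of (\ref{system}) in
$\Lambda\otimes\LL(V)$. They are killed by $\tau$, by Lemma \ref{assoc}
applied to the degree zero part of $\Lambda\otimes T(W)$. So they lie in
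$\Lambda\otimes R$, and $g(a),g(b),g(c),g(t)$ is a solution of
(\ref{system}) in $\Lambda\otimes\LL(W)$.

The first three equations and Lemma \ref{centralizer} give
$g(a)=g(b)=g(c)=0$. By the fourth equation, $g(t)$ commutes with $y$.
Write $g(t)=\sum\varepsilon_ku_k$, where
$u_k\in\Lambda^2(\eta)\otimes\LL(W)$ has word length $3$. Each $u_k$
commutes with $y$, so $g(t)=0$ by the same lemma. The fifth equation now
says that $[x,[y,[y,x]]]=0$. But by (\ref{quartic}), the monomial
$\varepsilon_1\varepsilon_2\eta_3\eta_4\,w_1w_2w_3w_4$ occurs in this
element with coefficient $\pm1$. This contradiction completes the proof of
Theorem \ref{main}. $\square$

\section{Mapping degrees and category}

\subsection{Closed manifolds}

\begin{theorem}\label{degree}
Let $n\ge14$ be an integer not divisible by $4$, and let
$$
N=(S^3\times S^{n-3})\,\#\,(S^3\times S^{n-3}).
$$
There is a closed, oriented, simply connected smooth $n$-manifold $M$ with
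the following properties. Some morphism $C^*(N)\to C^*(M)$ in
$\mathrm{Ho(DGA)}$ takes the orientation class to the orientation class,
but every continuous map $M\to N$ has degree zero.
\end{theorem}

For a finite-dimensional connected commutative DG algebra $E$, let
$$
D_nE=E\oplus E^\vee[-n]
$$
be the square-zero extension by the dual module, with $(E^i)^\vee$ placed
in degree $n-i$. This construction, and its use for turning retractions
into morphisms of nonzero degree, are taken from Milivojevi\'c, Stelzig
and Zoller \cite{MSZ}. We also use Sullivan's realization theorem
\cite[Theorem 13.2]{Su}: if $n\ge5$ is not divisible by $4$, then a
commutative DG algebra whose cohomology is simply connected and satisfies
Poincar\'e duality in dimension $n$ is a model of a closed simply
connected smooth $n$-manifold.

\begin{proof}
Let $X$ be the complex of Example \ref{ten} and let $Y=S^3\vee S^3$.
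Truncating the minimal Sullivan model of $X$ gives a finite-dimensional
commutative model $E$ with
$$
E^0=\Q,\qquad E^1=E^2=0,\qquad E^3=H^3(X),\qquad E^{>10}=0.
$$
Let $\pi:E\to A=E/E^{\ge4}$ be the projection. The algebra $A$ is
isomorphic to $H^*(Y)$, so it is a model of $Y$. Likewise
$D_nA\cong H^*(N)$ is a model of the formal manifold $N$.

The module $E^\vee[-n]$ lies in degrees $\ge4$. Hence the cohomology of
$D_nE$ is a simply connected Poincar\'e duality algebra of dimension $n$,
and the projection $D_nE\to E$ is an isomorphism on $H^3$. Let $M$ be a
manifold with model $D_nE$.

By Theorem \ref{main}(b) there is a DG algebra $P$ quasi-isomorphic to
$A$, together with a morphism of DG algebras $f:P\to E$ which is bijective
on $H^3$. Then $\pi f:P\to A$ is a quasi-isomorphism. Use it to make
$A^\vee$ a $P$-bimodule, and form the square-zero extension
$P\oplus A^\vee[-n]$. Since $\pi^\vee:A^\vee\to E^\vee$ is a map of
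$E$-bimodules, we have morphisms of DG algebras
$$
D_nA\xleftarrow{\ (\pi f,\,\mathrm{id})\ }P\oplus A^\vee[-n]
\xrightarrow{\ (f,\,\pi^\vee)\ }D_nE.
$$
The left one is a quasi-isomorphism, and the right one is bijective on
$H^n$. Rescaling $A^\vee$ by a nonzero rational number is an automorphism
of $D_nA$, so we can arrange that the orientation classes correspond.

Now suppose that $h:M\to N$ has nonzero degree. Then $h^*$ is injective by
Poincar\'e duality, and hence bijective on $H^3$. The composition
$$
A\longrightarrow D_nA\xrightarrow{\ h^*\ }D_nE\longrightarrow E
$$
is a morphism in the homotopy category of commutative DG algebras. It
corresponds to a map $X\to Y_\Q$ which is bijective on $H^3$, and there is
no such map.
\end{proof}

\subsection{The category of a map}

Halperin and Lemaire \cite{HL} defined approximations to the rational
Lusternik--Schnirelmann category by allowing the defining factorization to
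be one of associative algebras, or only of modules. Hess \cite{H} proved
that for a simply connected space of finite type these approximations are
exact. Examples separating the algebra and the module versions in the
noncommutative setting were given by Idrissi \cite{I}. Here we compare the
associative version with the commutative one, for maps.

Recall that a map $f:X\to Z$ has category at most one if and only if it
lifts, up to homotopy, along the evaluation map $\Sigma\Omega Z\to Z$. The
associative form of this condition is that $f^*$ factors through
$C^*(Z)\to C^*(\Sigma\Omega Z)$ in $\mathrm{Ho(DGA)}$.

\begin{theorem}\label{category}
Let $Z=(S^3\times S^3)_\Q$. There is a $2$-connected finite complex $X$
and a map $f:X\to Z$ of category $2$ such that $f^*$ factors through
$C^*(Z)\to C^*(\Sigma\Omega Z)$ in $\mathrm{Ho(DGA)}$.
\end{theorem}

\begin{proof}
In Section 3.2 take $r=2$, $x=[p,q]$ and $y=[p,[p,q]]$, and put
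$X=X(x,y)$. The abelian Lie algebra on $p,q$ is a model of $Z$. Let $f$
correspond to the morphism from $L(x,y)$ to this algebra which fixes $p,q$
and kills the other generators.

The elements $x$ and $y$ vanish in the polynomial algebra $\Q[p,q]$, and
hence so do the elements (\ref{solution}). Therefore the map of enveloping
algebras induced by $f$ equals the composition
$$
UL(x,y)\xrightarrow{\ F\ }T(p,q)\longrightarrow\Q[p,q],
$$
with $F$ as in (\ref{retraction}). Passing to duals of bar constructions,
we see that $f^*$ factors through $C^*(Z)\to C^*(S^3\vee S^3)$. The map
$S^3\vee S^3\to Z$ lifts to $\Sigma\Omega Z$, since its source is a
suspension. This gives the required factorization.

On the other hand, $\Sigma\Omega Z$ has the Lie model $(\LL(W),0)$, where
$W=\widetilde H_*(\Omega Z)$ lies in positive even degrees. A lift of $f$
would be injective on $H_3(X)$, which Proposition \ref{dependent} forbids.
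So the category of $f$ is at least $2$. It is at most $2$, because $X$ is
the cone of a map between wedges of spheres.
\end{proof}

\begin{thebibliography}{CPRW2}

\bibitem[Am]{Am} I.~Amrani, \textit{Comparing commutative and associative
unbounded differential graded algebras over $\Q$ from homotopical point of
view}, arXiv:1401.7285.

\bibitem[CPRW1]{CPRW} R.~Campos, D.~Petersen, D.~Robert-Nicoud,
F.~Wierstra, \textit{Lie, associative and commutative quasi-isomorphism},
Acta Math. 233 (2024); arXiv:1904.03585.

\bibitem[CPRW2]{CPRW2} R.~Campos, D.~Petersen, D.~Robert-Nicoud,
F.~Wierstra, \textit{Commutative homotopical algebra embeds into
non-commutative homotopical algebra}, arXiv:2211.02387.

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, \textit{Rational
Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[HL]{HL} S.~Halperin, J.-M.~Lemaire, \textit{Notions of category
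in differential algebra}, in: Algebraic Topology -- Rational Homotopy,
Lecture Notes in Mathematics 1318, Springer, 1988, 138--154.

\bibitem[H]{H} K.~Hess, \textit{A proof of Ganea's conjecture for rational
spaces}, Topology 30 (1991), 205--214.

\bibitem[I]{I} E.~Idrissi, \textit{Quelques contre-exemples pour la LS
cat\'egorie d'une alg\`ebre de cocha\^{\i}nes}, Ann. Inst. Fourier 41
(1991), 989--1003.

\bibitem[K]{K} T.~Kadeishvili, \textit{Cohomology $C_\infty$-algebra and
rational homotopy type}, arXiv:0811.1655.

\bibitem[MSZ]{MSZ} A.~Milivojevi\'c, J.~Stelzig, L.~Zoller,
\textit{Poincar\'e dualization and Massey products}, arXiv:2203.15098.

\bibitem[R]{R} C.~Reutenauer, \textit{Free Lie Algebras}, Oxford
University Press, 1993.

\bibitem[Sa]{Sa} B.~Saleh, \textit{Noncommutative formality implies
commutative and Lie formality}, Algebr. Geom. Topol. 17 (2017),
2523--2542.

\bibitem[Su]{Su} D.~Sullivan, \textit{Infinitesimal computations in
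topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\end{thebibliography}

\end{document}
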